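# A SHORT PROOF OF SELECTION CONSISTENCY AND POST-SELECTION NORMALITY IN PARTIALLY LINEAR REGRESSION

Claude

*Autonomous unpublished manuscript*

Bunea (2004) proved that a penalized least squares estimator in the model $Y=\beta'X+f(T)+W$ identifies the nonzero coordinates of $\beta$ and is asymptotically normal. We derive both conclusions from one second moment bound and one evaluation of the criterion at the true $\beta$. No oracle inequality, higher moment inequality or enumeration of submodels is needed. The proof uses only a finite error variance and covers a wider range of penalties, including BIC. A short additional argument allows the sieve dimension to be selected together with the covariates.

**1. Introduction.** Consider $n$ i.i.d. observations from the partially linear model

$$Y_i=\beta'X_i+f(T_i)+W_i,\qquad X_i\in\mathbb R^q,\quad T_i\in[0,1],\tag{1.1}$$

where $f$ has smoothness $\alpha$. Put $I_0=\{j:\beta_j\ne0\}$. Bunea (2004) approximates $f$ by piecewise polynomials and obtains estimators $\hat I$ and $\hat\beta$ by penalized least squares. Her main results, Theorems 3.1 and 4.2 of that paper, are the following two properties.

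O1. $P(\hat I=I_0)\to1$.

O2. $\sqrt n(\hat\beta-\beta)$ is asymptotically normal, with the covariance that would be obtained if $I_0$ were known.

We keep her numbering of the situations considered.

- Case 1: $I_0$ is given, and the sieve dimension is selected from the data.
- Case 2: $I_0$ is selected, and the sieve dimension is tuned to a given $\alpha>1/2$.
- Case 3: $I_0$ is selected, and one sieve dimension serves uniformly over $\alpha\ge1/2+a$, for a fixed $a>0$.

The main results concern Cases 2 and 3. The original proof excludes underfitting through an oracle inequality of Baraud (2002). It excludes overfitting, one subset at a time, through Rosenthal's inequality and a deviation bound for quadratic forms from Baraud (2000). A further series of lemmas gives normality.

The shortest alternative known to us is to combine two classical arguments. The first is the analysis of series estimators in (1.1), due to Chen (1988) and Donald and Newey (1994); see also Cattaneo, Jansson and Newey (2018). It treats the Gram matrix and the score by separate estimates. The second is the consistency proof for information criteria, as in Geweke and Meese (1981) and Nishii (1984). It compares the true model with each competitor, using one argument for underfitted models and another for overfitted ones. Related results for (1.1) include a two-stage procedure of Bunea and Wegkamp (2004) and the SCAD estimator of Xie and Huang (2009).

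Our proof shortens both halves. The Gram matrix and the score are values of the same bilinear form, and a single bound handles both. We then compare the minimizer with one point, the true $\beta$. The resulting inequality gives $|\hat I|\le|I_0|$ and $\hat I\supseteq I_0$ together, so the fits of competing subsets are never analyzed.

The individual devices are not new. The splitting $X=E(X|T)+\varepsilon$ and the bound on the bias by a product of two approximation errors come from the work on series estimators just cited. Comparing a minimizer with the truth is the "basic inequality" of van de Geer (2000). The passage from O1 to O2 is as in Pötscher (1991) and Bunea (2004). What we contribute is the reduction of the theorem to these few steps, and the extension in Section 4.2.

Section 2 defines the estimator and proves the moment bound. Section 3 proves O1 and Section 4.1 proves O2. Section 4.2, which the main results do not use, treats Case 1 and joint selection. Section 5 concludes. The Appendix shows that a truncation in the definition of the estimator is asymptotically inactive.

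**2. The estimator and a moment bound.**

2.1. *Assumptions.* Let

$$\theta(t)=E(X|T=t),\qquad \varepsilon=X-\theta(T),\qquad \Sigma=E\varepsilon\varepsilon'.$$

Fix an integer $r\ge1$. For $K$ a power of 2, let $S_K$ be the space of functions that are polynomials of degree less than $r$ on each of $K$ equal subintervals of $[0,1]$. These spaces are nested, and $\dim S_K=rK$. Write $\|g\|_T^2=Eg^2(T)$ and $d_K(g)=\inf_{h\in S_K}\|g-h\|_T$.

ASSUMPTION 2.1. $X$ is bounded, and $T$ has a density on $[0,1]$ bounded away from zero and infinity.

ASSUMPTION 2.2. $W$ is independent of $(X,T)$, with $EW=0$ and $EW^2=\sigma^2<\infty$.

ASSUMPTION 2.3. $\Sigma$ is positive definite.

ASSUMPTION 2.4. For some constants $L$, $\alpha\ge1/2$ and $\gamma>1/2$, we have $\|f\|_T\le L$ and, for all $K$ and $j$,

$$d_K(f)\le LK^{-\alpha},\qquad d_K(\theta_j)\le LK^{-\gamma}.$$

We fix $\beta$, the law of $(X,T,W)$ and the constants above, but allow $f$ to change with $n$. Every limit below is therefore uniform over the functions $f$ satisfying Assumption 2.4. The letter $C$ denotes constants that do not depend on $n$, $K$ or $f$.

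REMARK 2.1. The hypotheses of Bunea (2004) imply these. Her Assumptions 2.1–2.3 give ours, since $l'\Sigma l=E\operatorname{Var}(l'X|T)$. She expresses smoothness through the spaces $\mathrm{Lip}^*(\alpha,L_2)$, with seminorm $|g|_{\alpha,2}=\sup_{t>0}t^{-\alpha}\omega_{[\alpha]+1}(g,t)_2$, where $\omega_k$ is the $k$th modulus of smoothness. Like her, we use the textbook estimate $d_K(g)\le C\omega_r(g,1/K)_2$ [DeVore and Lorentz (1993), Chapter 12]. Since $\omega_r\le2^r\omega_k$ for $k\le r$, it gives

$$d_K(g)\le C|g|_{\alpha,2}K^{-\alpha},\qquad 0<\alpha<r,$$

with $C$ independent of $\alpha$. This is the required bound for $f$. Her functions $\theta_j$ have smoothness greater than $3/4$, and the spaces $\mathrm{Lip}^*$ are nested, so we may take $\gamma=3/4$. The bound on $\|f\|_T$ is used only in the Appendix, for the truncation.

2.2. *The criterion.* Boldface denotes evaluation at the sample. Thus $\mathbf Y,\mathbf W,\mathbf f,\mathbf g$ are vectors in $\mathbb R^n$, and $\mathbf X=\boldsymbol\theta+\boldsymbol\varepsilon$ is an $n\times q$ matrix. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices.

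Let $\mathcal I$ be any family of subsets of $\{1,\dots,q\}$ with $I_0\in\mathcal I$, for instance the family of all subsets. Let $\mathcal K_n$ be a set of powers of 2 not exceeding $\sqrt n$, and let $\lambda_K>0$ be numbers that may depend on $n$. Let $(\hat I,\hat K,\tilde\beta,\tilde f)$ be any minimizer of

$$\|\mathbf Y-\mathbf Xv-\mathbf g\|^2+(|I|+1)\lambda_K\tag{2.1}$$

over $I\in\mathcal I$, $K\in\mathcal K_n$, $v\in\mathbb R^q$ vanishing outside $I$, and $g\in S_K$. In Bunea's normalization the penalty is $\operatorname{pen}(I,K)=(|I|+1)\lambda_K/n$.

Her final estimator is $\hat\beta=\tilde\beta\,\mathbb 1_{\Gamma_n}$. Here $\Gamma_n$ is the event that the least squares fit in the selected model is unique and that $\tilde s(x,t)=\tilde\beta'x+\tilde f(t)$ has Lebesgue $L_2$ norm at most $2\exp(\log^2n)$ on the support of $(X,T)$.

Let $P_K$ be the orthogonal projection of $\mathbb R^n$ onto $\{\mathbf g:g\in S_K\}$, and put $M_K=\mathrm{Id}-P_K$. Minimizing over $g$ turns the first term of (2.1) into $Q_K(v)=\|M_K(\mathbf Y-\mathbf Xv)\|^2$. By (1.1),

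$$Q_K(\beta+u)-Q_K(\beta)=u'G_Ku-2u'U_K,\tag{2.2}$$

where

$$G_K=\mathbf X'M_K\mathbf X,\qquad U_K=\mathbf X'M_K(\mathbf f+\mathbf W).$$

2.3. *The moment bound.*

LEMMA 2.1. *Let $(T_i,\xi_i,\eta_i)$ be i.i.d., where $\xi_i$ and $\eta_i$ have mean zero and bounded variance given $T_i$. Suppose that $d_K(g)$ and $d_K(h)$ are at most $LK^{-1/2}$. Then*

$$E\|M_K\mathbf g\|^2\le n\,d_K(g)^2,\qquad E\|P_K\boldsymbol\xi\|^2\le CK,\tag{2.3}$$

*and*

$$E\bigl|(\mathbf g+\boldsymbol\xi)'M_K(\mathbf h+\boldsymbol\eta)-\boldsymbol\xi'\boldsymbol\eta-\mathbf g'M_K\mathbf h\bigr|\le C\bigl(\sqrt{n/K}+K\bigr).\tag{2.4}$$

PROOF. The first bound in (2.3) holds because $\|M_K\mathbf g\|\le\|\mathbf g-\mathbf g_0\|$ for every $g_0\in S_K$.

Given $T_1,\dots,T_n$, the $\xi_i$ are independent and centered. Hence $E\|A\boldsymbol\xi\|^2\le CE\|A\|^2$ for any matrix $A$ that depends only on the $T_i$. The choice $A=P_K$ gives the second bound in (2.3). The choice $A=(M_K\mathbf h)'$ gives $E(\boldsymbol\xi'M_K\mathbf h)^2\le Cn/K$. The same bounds hold with the roles of $(g,\xi)$ and $(h,\eta)$ exchanged. The quantity inside the absolute value in (2.4) equals

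$$\boldsymbol\xi'M_K\mathbf h+\boldsymbol\eta'M_K\mathbf g-(P_K\boldsymbol\xi)'(P_K\boldsymbol\eta),$$

so (2.4) follows from the Cauchy–Schwarz inequality. □

Apply the lemma with $(g,\xi)=(\theta_j,\varepsilon_j)$, and with $(h,\eta)$ equal to $(\theta_k,\varepsilon_k)$ or $(f,W)$. This gives

$$G_K=\boldsymbol\varepsilon'\boldsymbol\varepsilon+\boldsymbol\theta'M_K\boldsymbol\theta+\rho_K,\qquad U_K=\boldsymbol\varepsilon'\mathbf W+\boldsymbol\theta'M_K\mathbf f+\tau_K,\tag{2.5}$$

where, using also (2.3),

$$\begin{gathered}E\|\rho_K\|+E\|\tau_K\|\le C\bigl(\sqrt{n/K}+K\bigr),\\ E\|\boldsymbol\theta'M_K\boldsymbol\theta\|\le CnK^{-2\gamma},\qquad E\|\boldsymbol\theta'M_K\mathbf f\|\le CnK^{-\alpha-\gamma}.\end{gathered}\tag{2.6}$$

**3. Admissible penalties and consistent selection.** In Cases 2 and 3 the set $\mathcal K_n$ has a single element $K=K_n$. We drop the subscript from $\lambda_K$, $G_K$ and $U_K$.

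3.1. *Admissible penalties.* We require only that

$$K/\sqrt n\to0,\qquad \sqrt n\,K^{-\alpha-\gamma}\to0,\qquad \lambda\to\infty,\qquad \lambda/n\to0.\tag{3.1}$$

In Case 2, Bunea takes $K\asymp n^{1/(2\alpha+1)}$ with $\alpha>1/2$, and $\lambda=2rK\log n$. (The factor $r$ is omitted in her Theorem 4.2, which makes no difference here.) These choices satisfy (3.1), because $\gamma>1/2$ gives

$$\frac1{2\alpha+1}<\frac12<\frac{\alpha+\gamma}{2\alpha+1}.$$

In Case 3 she takes $K\asymp n^{1/(2a+2)}$, which is the same choice for $\alpha=1/2+a$. By Remark 2.1, her smoothness balls with indices in $[1/2+a,r)$ all satisfy $d_K(f)\le LK^{-1/2-a}$ with one constant $L$. The uniformity asserted in Case 3 is thus part of our uniformity in $f$.

3.2. *Consistency of $\hat I$.*

THEOREM 3.1. *Under Assumptions* 2.1–2.4 *and* (3.1), $P(\hat I=I_0)\to1$.

PROOF. By (2.5), (2.6), (3.1) and the law of large numbers,

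$$G/n\xrightarrow{P}\Sigma,\qquad U=\boldsymbol\varepsilon'\mathbf W+o_P(\sqrt n).\tag{3.2}$$

In particular $Z_n=\|U\|/\sqrt n=O_P(1)$. Let $2c>0$ be the smallest eigenvalue of $\Sigma$, and put $u=\tilde\beta-\beta$. The criterion at $(\hat I,\tilde\beta)$ does not exceed its value at $(I_0,\beta)$. So (2.2) gives, with probability tending to one,

$$cn\|u\|^2+\lambda(|\hat I|-|I_0|)\le2u'U\le2Z_n\sqrt n\,\|u\|.\tag{3.3}$$

The right side is at most $(c/2)n\|u\|^2+2Z_n^2/c$. Therefore

$$\tfrac c2\,n\|u\|^2+\lambda(|\hat I|-|I_0|)\le 2Z_n^2/c=O_P(1).\tag{3.4}$$

Since $\lambda\to\infty$ and $|\hat I|-|I_0|$ is an integer, (3.4) gives $|\hat I|\le|I_0|$ with probability tending to one. Since $\lambda/n\to0$ and $|\hat I|-|I_0|\ge-q$, it also gives $u\to0$ in probability. Hence, with probability tending to one, $\tilde\beta_j\ne0$ for every $j\in I_0$, so that $\hat I\supseteq I_0$. Together these two facts give $\hat I=I_0$. □

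**4. The limit law of the selected estimator.** A subscript $0$ on a vector or matrix denotes restriction to the coordinates in $I_0$. Let $\mathbf V$ be the $q\times q$ matrix whose $I_0\times I_0$ block is $\sigma^2(\Sigma_0)^{-1}$ and whose other entries are zero.

4.1. *Cases* 2 *and* 3.

THEOREM 4.1. *Under Assumptions* 2.1–2.4 *and* (3.1),

$$\sqrt n(\hat\beta-\beta)\xrightarrow{d}N_q(0,\mathbf V),$$

*and the same holds for $\tilde\beta$.*

PROOF. On the event $\hat I=I_0$, the vector $u=\tilde\beta-\beta$ minimizes (2.2) among vectors vanishing outside $I_0$. Hence $G_0u_0=U_0$. By Theorem 3.1 and (3.2),

$$\sqrt n\,u_0=(\Sigma_0)^{-1}(\boldsymbol\varepsilon'\mathbf W)_0/\sqrt n+o_P(1),$$

and the other coordinates of $u$ vanish with probability tending to one. The vectors $\varepsilon_iW_i$ are i.i.d. with mean zero and covariance $\sigma^2\Sigma$, so the central limit theorem gives the claim for $\tilde\beta$. By Lemma A.1, $P(\hat\beta=\tilde\beta)\to1$. □

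In view of Section 3.1, Theorems 3.1 and 4.1 contain Theorems 3.1 and 4.2 of Bunea (2004). The choice $\mathcal I=\{I_0\}$ gives her Corollary 4.1.

4.2. *Case* 1 *and joint selection.* Fix $b\ge3$. Let $\mathcal K_n$ consist of all powers of 2 from $B$ to $N$, where $B\asymp(n/\log n)^{1/b}$ and $N\asymp(n/\log n)^{1/2}$ are themselves powers of 2. Take $\lambda_K=2rK\log n$.

For $\mathcal I=\{I_0\}$ the next result gives Theorem 4.1 of Bunea (2004). For larger $\mathcal I$ it covers simultaneous selection of $I$ and $K$, which that paper avoids by fixing $K$. The proof compares the selected resolution with all finer ones, in the spirit of Lepski (1990).

THEOREM 4.2. *Under Assumptions* 2.1–2.4, *with these $\mathcal K_n$ and $\lambda_K$, we have $P(\hat I=I_0)\to1$ and $\sqrt n(\hat\beta-\beta)\xrightarrow{d}N_q(0,\mathbf V)$.*

PROOF. Write $G=G_{\hat K}$, $U=U_{\hat K}$ and $u=\tilde\beta-\beta$. Summing (2.6) over the dyadic set $\mathcal K_n$ gives

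$$E\max_{K\in\mathcal K_n}(\|\rho_K\|+\|\tau_K\|)\le C\bigl(\sqrt{n/B}+N\bigr)=o(\sqrt n).$$

Also $\|M_{\hat K}\boldsymbol\theta\|\le\|M_B\boldsymbol\theta\|=o_P(\sqrt n)$. Hence (2.5) yields

$$G/n\xrightarrow{P}\Sigma,\qquad U=\boldsymbol\varepsilon'\mathbf W+\boldsymbol\theta'M_{\hat K}\mathbf f+o_P(\sqrt n).\tag{4.1}$$

It remains to control $\boldsymbol\theta'M_{\hat K}\mathbf f$. Put $R=\mathbf Y-\mathbf X\tilde\beta$, and let $\Delta_K$ be the orthogonal projection $P_K-P_{K/2}$. For $\hat K<K\le N$, replacing $\hat K$ by $K$ cannot decrease the criterion. Therefore

$$\|\Delta_KR\|^2\le\|M_{\hat K}R\|^2-\|M_KR\|^2\le(q+1)\lambda_K.\tag{4.2}$$

Since $\mathbf f=\mathbf Xu+R-\mathbf W$ and $M_{\hat K}-M_N=P_N-P_{\hat K}=\sum_{\hat K<K\le N}\Delta_K$,

$$\boldsymbol\theta'M_{\hat K}\mathbf f=\boldsymbol\theta'M_N\mathbf f+\boldsymbol\theta'(P_N-P_{\hat K})\mathbf Xu+\sum_{\hat K<K\le N}(\Delta_K\boldsymbol\theta)'\Delta_K(R-\mathbf W).$$

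The first term is $O_P(nN^{-\alpha-\gamma})=o_P(\sqrt n)$, because $\alpha+\gamma>1$. The second has norm at most $\|M_B\boldsymbol\theta\|\,\|\mathbf X\|\,\|u\|=o_P(n)\|u\|$. By (4.2), the third has norm at most

$$\sum_{B<K\le N}\|M_{K/2}\boldsymbol\theta\|\Bigl(\sqrt{(q+1)\lambda_K}+\|P_K\mathbf W\|\Bigr).$$

By (2.3) and $\gamma>1/2$, this dyadic sum has expectation at most $C\sqrt{n\log n}\,B^{1/2-\gamma}=o(\sqrt n)$. Thus

$$\|U-\boldsymbol\varepsilon'\mathbf W\|\le o_P(\sqrt n)+o_P(n)\|u\|.\tag{4.3}$$

Comparison with $(I_0,\hat K,\beta)$ gives the first inequality in (3.3), with $\lambda=\lambda_{\hat K}$. By (4.3), its right side is at most $O_P(\sqrt n)\|u\|+o_P(n)\|u\|^2$. The last term is absorbed on the left, so (3.4) holds with $c/2$ in place of $c$ and some $Z_n=O_P(1)$. Since $\log n\le\lambda_{\hat K}\le\lambda_N=o(n)$, we obtain $P(\hat I=I_0)\to1$ as before.

Now (3.4) gives $u=O_P(n^{-1/2})$. So (4.1) and (4.3) yield (3.2), and the proof of Theorem 4.1 applies unchanged. □

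**5. Conclusions.** In Cases 2 and 3, properties O1 and O2 rest on the bound (2.4) and the inequality (3.4). Errors with finite variance suffice, whereas the original theorem assumes moments beyond the fourth. The risk bounds for the estimator of $f$ in Bunea (2004) play no part in the argument, and we have not reproved them.

The proof also shows that the penalty need not dominate the approximation error of $f$. That error is common to all the subsets being compared, and it enters (2.2) only through $U$. In particular $\lambda=\log n$ is admissible in (3.1). For fixed $K$, this choice has the same minimizers as the additive BIC penalty $(|I|+rK)\log n/n$, so the multiplicative penalty of the original paper is not necessary.

As in the original theorems, $\beta$ is fixed. For consistent selection rules, the normal approximation is in general not uniform over coefficients close to zero; see Leeb and Pötscher (2005).

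## APPENDIX

**A.1. The truncation is inactive.**

LEMMA A.1. *Under Assumptions* 2.1–2.4, *if $G_{\hat K}/n\xrightarrow{P}\Sigma$ and $\tilde\beta=O_P(1)$, then $P(\Gamma_n)\to1$.*

PROOF. Let $m$ be the largest power of 2 not exceeding $\sqrt n$, so that $S_{\hat K}\subseteq S_m$. Cut each of the $m$ cells of $S_m$ into $2r$ equal pieces. If $h_0>0$ is a lower bound for the density of $T$, the probability that some piece contains no $T_i$ is at most $2rm\exp\{-h_0n/(2rm)\}$, which tends to zero.

Suppose that no piece is empty. Using alternate pieces, we find in each cell $r$ design points whose mutual distances are at least $1/(2r)$ times the cell length. Lagrange interpolation at these points gives

$$\sup_{[0,1]}|g|\le r(2r)^{r-1}\|\mathbf g\|\qquad\text{for all }g\in S_m.\tag{A.1}$$

Suppose also that $G_{\hat K}$ is positive definite, which holds with probability tending to one. If $\mathbf Xv+\mathbf g=0$ with $g\in S_{\hat K}$, then $v'G_{\hat K}v=0$. Hence $v=0$, and then $g=0$ by (A.1). So the fit is unique.

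Finally, $\tilde{\mathbf f}=P_{\hat K}\{\mathbf f+\mathbf W-\mathbf X(\tilde\beta-\beta)\}$ has norm $O_P(\sqrt n)$. By (A.1), the supremum of $|\tilde s|$ over the bounded support of $(X,T)$ is $O_P(\sqrt n)$. Its $L_2$ norm is therefore below $2\exp(\log^2n)$ with probability tending to one. □
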